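\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\Sl}{\mathscr{P}}
\newcommand{\Ht}{\mathscr{A}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Stability conditions on perfect complexes]{Stability conditions on the category of perfect complexes over a Moishezon threefold}
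\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth proper algebraic spaces, of every dimension at least three, whose categories of perfect complexes admit no Bridgeland stability condition. Regularity is the only obstruction to a bounded t-structure on perfect complexes, and Li has shown that it is the only obstruction to a stability condition in the projective case. Our examples show that there is a second obstruction in the proper case. For small resolutions of Gorenstein terminal threefolds finite over an abelian variety we determine exactly when it occurs: a numerical stability condition exists if and only if the resolution is derived equivalent to a smooth projective variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stability condition on a triangulated category, in the sense of Bridgeland \cite{Br07}, is a bounded t-structure together with a central charge that filters the objects of its heart. One reason that Antieau, Gepner and Heller \cite{AGH} looked for obstructions to bounded t-structures was to rule out stability conditions on the category $\Perf(X)$ of perfect complexes. They conjectured the following statement. Smith \cite{Sm} proved it in the affine case and Neeman \cite{Ne} proved it in general; see \cite{BCMPZ} for further extensions.

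\begin{thm}
Let $X$ be a Noetherian scheme of finite dimension. Then $\Perf(X)$ has a bounded t-structure if and only if $X$ is regular.
\end{thm}

So singular schemes carry no stability conditions on their perfect complexes. In the other direction, Li \cite{Li} recently proved the following, and it has since been extended in \cite{LLL,ZLi}.

\begin{thm}\label{li}
Let $X$ be a smooth projective complex variety. Then $\Perf(X)$ has a numerical stability condition.
\end{thm}

Among projective varieties, then, bounded t-structures and stability conditions exist in exactly the same cases. The existence of a stability condition is a property of the category $\Perf(X)$. Smoothness and properness are also properties of this category, but projectivity is not, since a flop can destroy it. It is therefore natural to ask whether smoothness and properness suffice. We show that they do not.

\begin{thm}\label{main1}
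For every $n\geqslant 3$ there is a smooth proper complex algebraic space $X$ of dimension $n$ such that $\Perf(X)$ has no stability condition, with respect to any lattice of finite rank. For $n=3$ one may take $X$ to be a small resolution of a nodal double cover of an abelian threefold.
\end{thm}

Equivalently, $X$ is a compact Moishezon manifold. As far as we know, these are the first smooth proper algebraic spaces shown to have no stability conditions. The bound on $n$ is optimal, because smooth proper algebraic spaces of dimension at most two are projective. Non-projectivity alone is not the cause, and for a natural class of threefolds we can say exactly what is.

\begin{thm}\label{main2}
Let $Y$ be a complex threefold with Gorenstein terminal singularities and a finite morphism to an abelian variety. Let $X\to Y$ be a small resolution by an algebraic space. The following are equivalent.
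\begin{enumerate}
\item $\Perf(X)$ has a numerical stability condition.
\item No small resolution of $Y$ has a numerically trivial exceptional curve.
\item Some small resolution of $Y$ is projective.
\item $\Perf(X)\simeq\Perf(X')$ for some smooth projective variety $X'$.
\end{enumerate}
\end{thm}

The new implication is $(1)\Rightarrow(2)$. The equivalence of (2) and (3) is classical, and for nodal threefolds goes back to Werner \cite{We}.

If $C\cong\PP^1$ is numerically trivial, then $\OO_C(-1)$ has central charge zero. In physical terms it is a massless brane, as in Strominger's picture of the conifold \cite{St}. This is no contradiction in itself, since an unstable object may have central charge zero. The difficulty is to control an arbitrary stability condition, which need not lie near any geometric one. We do this in two steps.

First we show that the stability condition restricts to the complexes supported on any fibre of a map to an abelian variety (proposition \ref{restrict}). This step follows ideas of Abramovich and Polishchuk \cite{AP}, Polishchuk \cite{Po}, and Fu, Li and Zhao \cite{FLZ}. We give an elementary proof that does not use projectivity.

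Second we show that, along a flopping curve, the class of $\OO_C(-1)$ never has central charge zero (theorem \ref{mass}). This is known on the distinguished component of the stability space, from work of Bridgeland \cite{Br09}, Toda \cite{To}, and Hirano and Wemyss \cite{HW}. For surfaces of type $A$ the whole space was described by Ishii, Ueda and Uehara \cite{IUU}. To treat every component for a threefold, we lift the simple objects of a heart to the minimal resolution of a hyperplane section. There they extend to a basis of an affine root lattice, in which every real root has coefficients of one sign.

Two questions are left open. Our examples are not schemes, and we do not know whether every smooth proper scheme has a stability condition. We also do not know whether theorem \ref{main2} holds without the map to an abelian variety, for instance for a small resolution of a nodal quintic.

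\subsection{Notation and conventions}

We work over $\CC$. Throughout, $X$ is a connected, smooth, proper algebraic space, so that $\Perf(X)$ is the bounded derived category of coherent sheaves and has finite dimensional Hom spaces. A subscript, as in $\mathrm{D}^b_C(S)$, denotes complexes with cohomology supported on $C$. We use cohomological indexing, and write $\Hom^j(E,F)=\Hom(E,F[j])$. An object $E$ is a \textbf{brick} if $\End(E)=\CC$ and $\Hom^j(E,E)=0$ for $j<0$. A curve in $X$ is \textbf{numerically trivial} if every line bundle on $X$ has degree zero on it. A \textbf{small resolution} is a proper birational morphism from a smooth algebraic space whose exceptional locus contains no divisor.

\section{Preliminaries on stability conditions}

Let $\DD$ be a $\CC$-linear triangulated category with finite dimensional Hom spaces.

\begin{definition}
A \textbf{pre-stability condition} on $\DD$ consists of a homomorphism $Z:K_0(\DD)\to\CC$ and full additive subcategories $\Sl(\phi)$, for $\phi\in\mathbb{R}$, such that:
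\begin{enumerate}
\item $Z(E)\in\mathbb{R}_{>0}e^{i\pi\phi}$ for $0\neq E\in\Sl(\phi)$.
\item $\Sl(\phi+1)=\Sl(\phi)[1]$.
\item $\Hom(\Sl(\phi),\Sl(\psi))=0$ for $\phi>\psi$.
\item Every non-zero object has a finite filtration with non-zero factors in $\Sl(\phi_1),\dots,\Sl(\phi_m)$, where $\phi_1>\dots>\phi_m$.
\end{enumerate}
We call it \textbf{discrete} if $Z$ takes values in $\ZZ[i]$.

Let $v:K_0(\DD)\to\Lambda$ be a homomorphism to a lattice of finite rank. A \textbf{stability condition} with respect to $v$ is a pre-stability condition such that $Z$ factors through $v$, and $|Z(E)|\geqslant c\|v(E)\|$ on all the $\Sl(\phi)$, for some norm and some $c>0$. For $\DD=\Perf(X)$ it is \textbf{numerical} if $v$ vanishes on the kernel of the Euler form.
\end{definition}

The objects of $\Sl(\phi)$ are \textbf{semistable} of phase $\phi$, and the factors in (4) are the \textbf{HN factors}. For an interval $I$, let $\Sl(I)$ consist of the objects whose HN factors have phases in $I$. We use the following standard facts \cite{Br07,Ba}.

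\begin{enumerate}
\item The filtration in (4) is unique up to isomorphism.
\item $\Sl(\theta-1,\theta]$ is the heart of a bounded t-structure with coaisle $\Sl(\leqslant\theta)$.
\item $\Sl(\phi)$ is abelian, and is closed in $\DD$ under extensions and summands. Its simple objects are called \textbf{stable}, and are bricks. In the discrete case $\Sl(\phi)$ has finite length.
\item The map sending a stability condition with respect to $v$ to $Z\in\Hom(\Lambda,\CC)$ is a local homeomorphism.
\end{enumerate}

By the last fact, if there is a stability condition with respect to $v$, then we may perturb and rescale it to get a discrete one. For the rest of this section fix a discrete pre-stability condition. Call $\theta$ \textbf{rational} if the ray $\mathbb{R}_{>0}e^{i\pi\theta}$ meets $\ZZ[i]$. The phase of a non-zero semistable object is rational.

\begin{lem}\label{sums}
Let $\theta$ be rational and let $M\in\Sl(\theta-1,\theta]$. There is a bound on the number of non-zero subobjects of $M$ whose sum is direct.
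\end{lem}

\begin{proof}
After multiplying $Z$ by a Gaussian integer we may assume that $\theta=1$. Let $K_1\oplus\dots\oplus K_m\subseteq M$ with all $K_j\neq0$. The function $\operatorname{Im}Z$ is additive and takes non-negative integer values on the heart. So at most $\operatorname{Im}Z(M)$ of the $K_j$ have $\operatorname{Im}Z(K_j)\neq0$. The others lie in $\Sl(1)$. Their sum is therefore contained in the HN factor $M_1\subseteq M$ of phase $1$, with quotient in $\Sl(1)$. Since $-Z$ takes positive integer values on non-zero objects of $\Sl(1)$, there are at most $|Z(M_1)|$ of them.
\end{proof}

\begin{lem}\label{pencil}
Let $\theta$ be rational and let $a,b:M\to N$ be morphisms in $\DD$. If $\cone(a)\in\Sl(\theta)$, then $\cone(a+tb)\in\Sl(\theta)$ for all but finitely many $t\in\CC$.
\end{lem}

\begin{proof}
We show that the condition $\cone(a)\in\Sl(\leqslant\theta)$ persists for almost all $t$. The same statement for $\Sl(\geqslant\theta)$ follows by passing to $\DD^{\mathrm{op}}$, with central charge $\overline Z$ and with the signs of the phases reversed.

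Let $H^j$ denote cohomology for the heart $\Sl(\theta-1,\theta]$. The cone of a map $f$ lies in $\Sl(\leqslant\theta)$ if and only if $H^j(f)$ is an isomorphism for $j<0$ and a monomorphism for $j=0$. For $j<0$, the element $1+tH^j(a)^{-1}H^j(b)$ of the finite dimensional algebra $\End(H^jM)$ is invertible for almost all $t$. Only finitely many $H^jM$ are non-zero.

For $j=0$, write $a,b$ for $H^0(a),H^0(b)$, and put $K_t=\ker(a+tb)$. We claim that for distinct non-zero $t_1,\dots,t_m$ the sum of the $K_{t_l}$ is direct. Let $x_l:T\to K_{t_l}$ be morphisms with $\sum x_l=0$ in $H^0M$. Then
\[0=b\sum x_l=-a\sum t_l^{-1}x_l,\]
so $\sum t_l^{-1}x_l=0$, as $a$ is a monomorphism. Hence $\sum_{l<m}(t_l^{-1}-t_m^{-1})x_l=0$, and by induction all $x_l$ vanish. By lemma \ref{sums}, $K_t=0$ for almost all $t$.
\end{proof}

\section{Stability conditions on the fibres of a map to an abelian variety}

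In this section we fix morphisms
\[X\xrightarrow{\ \pi\ }Y\longrightarrow A,\]
where $A$ is an abelian variety and $Y\to A$ is finite. Write $q:X\to A$ for the composite. For a closed point $y\in Y$, let $\DD_y\subseteq\Perf(X)$ be the subcategory of complexes supported on $\pi^{-1}(y)$. We also fix a discrete pre-stability condition on $\Perf(X)$.

The first two results are versions of the openness theorem of \cite{AP} and the invariance theorem of \cite{Po}.

\begin{lem}\label{open}
Let $\Gamma$ be a smooth, connected, projective curve and let $\mathscr E\in\Perf(X\times\Gamma)$. If the derived fibre $\mathscr E_{s_0}$ is a non-zero object of $\Sl(\phi)$, then $\mathscr E_s\in\Sl(\phi)$ for all but finitely many $s\in\Gamma$.
\end{lem}

\begin{proof}
By Riemann--Roch there is a finite map $f:\Gamma\to\PP^1$ such that $s_0$ is the only point over $0$. Put $\mathscr F=(1\times f)_*\mathscr E$. Then $\mathscr F_0$ is an iterated extension of copies of $\mathscr E_{s_0}$, so it lies in $\Sl(\phi)$. When $f$ is \'etale over $t$ we have $\mathscr F_t=\bigoplus_{f(s)=t}\mathscr E_s$.

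The semiorthogonal decomposition of $\Perf(X\times\PP^1)$ gives a triangle
\[M\boxtimes\OO(-1)\to N\boxtimes\OO\to\mathscr F.\]
Its first map is a pair $a,b\in\Hom(M,N)$, and $\mathscr F_t=\cone(a+tb)$ for $t\neq\infty$. Now apply lemma \ref{pencil}, and recall that $\Sl(\phi)$ is closed under summands.
\end{proof}

\begin{prop}\label{invariant}
For all $L\in\Pic^0(A)$ and all $\phi$, we have $\Sl(\phi)\otimes q^*L=\Sl(\phi)$.
\end{prop}

\begin{proof}
Choose a smooth, connected, projective curve $\Gamma\to\Pic^0(A)$ whose image contains $\OO_A$ and $L$. Let $L_s$, for $s\in\Gamma$, be the resulting family of line bundles on $X$. Let $0\neq E\in\Sl(\phi)$, and let $F_1,\dots,F_m$ be the HN factors of $E\otimes q^*L$, with phases $\phi_1>\dots>\phi_m$. By lemma \ref{open}, for general $s$ we have
\[E\otimes L_s\in\Sl(\phi),\qquad F_j\otimes q^*L^{-1}\otimes L_s\in\Sl(\phi_j).\]
The objects on the right are then the HN factors of the object on the left. So $m=1$ and $\phi_1=\phi$. The reverse inclusion follows by using $L^{-1}$.
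\end{proof}

The next argument is modelled on \cite{FLZ}.

\begin{prop}\label{restrict}
The HN factors of an object of $\DD_y$ lie in $\DD_y$. Hence the pre-stability condition restricts to a discrete pre-stability condition on $\DD_y$.
\end{prop}

\begin{proof}
Let $E\in\DD_y$. Every $L\in\Pic^0(A)$ is trivial in a neighbourhood of the image of $y$, so $E\otimes q^*L\cong E$. By proposition \ref{invariant} and the uniqueness of HN filtrations, each HN factor $F$ satisfies $F\otimes q^*L\cong F$ for all $L$. So does each cohomology sheaf $\mathscr H$ of $F$.

We claim that $q(\Supp\mathscr H)$ is finite. If not, there is a smooth, connected, projective curve $\nu:\Gamma\to\Supp\mathscr H$ with $q\nu$ non-constant. The quotient of $\nu^*\mathscr H$ by its torsion is a vector bundle of some rank $r>0$, unchanged by tensoring with any $(q\nu)^*L$. Taking determinants, we see that $(q\nu)^*L^r$ is trivial for all $L$. As $\Pic^0(A)$ is divisible, the map $\Pic^0(A)\to\Pic^0(\Gamma)$ is zero. But this map is dual to the non-zero homomorphism $\operatorname{Jac}(\Gamma)\to A$, a contradiction.

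So the HN filtration of $E$ lies in the orthogonal direct sum $\bigoplus_{y'\in Y}\DD_{y'}$. Its projection to $\DD_y$ is a filtration of $E$ whose factors are summands of the HN factors. By uniqueness it is the HN filtration.
\end{proof}

\section{Results on lifting}

We keep the morphism $\pi:X\to Y$, and put $n=\dim X$.

\begin{definition}
A closed point $y\in Y$ is a \textbf{Du Val point} if there are functions $t_1,\dots,t_{n-2}$ on an affine neighbourhood $U$ of $y$ with the following properties. Their zero scheme $S_0\subseteq U$ is a surface whose only singularity is a Du Val singularity at $y$. Their zero scheme $S\subseteq\pi^{-1}(U)$ is a normal surface, $S\to S_0$ is not an isomorphism, and the minimal resolution of $S_0$ factors as
\[\wt S\xrightarrow{\ g\ }S\longrightarrow S_0.\]
\end{definition}

\begin{example}\label{reid}
Let $\pi$ be a small resolution of a Gorenstein terminal threefold. By Reid \cite[1.1 and 1.14]{Re}, each singular point $y$ of $Y$ is a Du Val point, with $t_1$ a general element of its maximal ideal. If $A'$ is an abelian variety, then each point of $\{y\}\times A'$ is a Du Val point of $X\times A'\to Y\times A'$; one adds local coordinates on $A'$ to $t_1$.
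\end{example}

Fix a Du Val point $y$, and let $i:S\to\pi^{-1}(U)$ be the inclusion. Let $C\subset S$ and $\wt C\subset\wt S$ be the reduced fibres over $y$. Then $\wt C$ is an ADE configuration of $(-2)$-curves. Let $\mathscr B$ be the set of its components that are contracted by $g$, and put $N_B=\OO_B(-1)$ for $B\in\mathscr B$. The remaining components correspond to the components $C_1,\dots,C_r$ of $C$.

Both $C$ and $\wt C$ are connected unions of rational curves. So a class in $K_0(\DD_y)$, or in
\[\wt K=K_0(\mathrm{D}^b_{\wt C}(\wt S)),\]
is determined by its underlying $1$-cycle and its Euler characteristic, and these can be prescribed freely. Write $p$ for the class of a point, and $\kappa_j\in K_0(\DD_y)$ for the class with cycle $C_j$ and Euler characteristic $0$. The map $i_*Rg_*:\wt K\to K_0(\DD_y)$ is surjective, and its kernel has basis $\{[N_B]\}_{B\in\mathscr B}$. We need two standard facts about $\wt S$.

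\begin{enumerate}
\item The canonical bundle is trivial near $\wt C$. So $\Hom^j(E,F)$ is dual to $\Hom^{2-j}(F,E)$ for all $E,F\in\mathrm{D}^b_{\wt C}(\wt S)$.
\item The Euler form $\chi$ on $\wt K$ is minus the intersection form of the underlying cycles. It is symmetric, even and positive semidefinite. Its isotropic vectors form its radical $\ZZ p$, and the induced form on $\wt K/\ZZ p$ is positive definite.
\end{enumerate}

We now lift bricks from $X$ to $S$, and then from $S$ to $\wt S$.

\begin{lem}\label{toS}
\begin{enumerate}
\item Every brick $E\in\DD_y$ is isomorphic to $i_*E'$ for some $E'\in\mathrm{D}^b_C(S)$.
\item Let $E',F'\in\mathrm{D}^b_C(S)$. The complexes $\RHom_S(E',F')$ and $\RHom_X(i_*E',i_*F')$ are either both zero, or have the same lowest non-zero cohomology group, in the same degree.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $R=\CC[t_1,\dots,t_{n-2}]$. The $t_l$ form a regular sequence along $S$, so $\OO_S=\OO_{\pi^{-1}U}\otimes^{\mathbf L}_R\CC$. Since $i$ is affine, the quasi-coherent derived category of $S$ is the category of modules over this algebra in that of $\pi^{-1}(U)$. A lift of $E$ is therefore a map of dg $R$-algebras $\CC\to\RHom(E,E)$.

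The $t_l$ act nilpotently on $E$, so they act as zero in $\End(E)=\CC$. As there are no negative self-extensions, the truncation $\tau^{\leqslant0}\RHom(E,E)$ is the $R$-algebra $\CC$. Its natural map to $\RHom(E,E)$ gives the lift $E'$. It is bounded and coherent, and supported on $C$, because $i_*E'$ is.

(2) We have $\RHom_X(i_*E',i_*F')=\RHom_S(Li^*i_*E',F')$. By the Koszul resolution, the fibre of the counit $Li^*i_*E'\to E'$ is a finite iterated extension of objects $E'[k]$ with $k\geqslant1$. The complex $\RHom_S(E',F')$ is bounded below. If it lies in degrees $\geqslant j$, then the cone of its map to $\RHom_X(i_*E',i_*F')$ lies in degrees $\geqslant j+1$. The claim follows.
\end{proof}

The second lift is an intermediate extension in the sense of \cite{BBD}.

\begin{prop}\label{lift}
To each brick $E\in\DD_y$ one can assign an object $\wt E\in\mathrm{D}^b_{\wt C}(\wt S)$ with $i_*Rg_*\wt E\cong E$, so that the following hold for all bricks $E$ and $F$.
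\begin{enumerate}
\item $\Hom^j(\wt E,N_B)=0=\Hom^j(N_B,\wt E)$ for $j\leqslant0$ and $B\in\mathscr B$.
\item If $\Hom^j(E,F)=0$ for $j<0$, then $\Hom^j(\wt E,\wt F)\cong\Hom^j(E,F)$ for $j\leqslant0$.
\item Suppose that $\mathscr B=\mathscr B_1\sqcup\mathscr B_2$, and that no curve of $\mathscr B_1$ meets a curve of $\mathscr B_2$. Suppose that $\RHom(\wt E,N_B)=0$ for $B\in\mathscr B_2$, that $\RHom(N_B,\wt F)=0$ for $B\in\mathscr B_1$, and that $\RHom(\wt E,\wt F)=0$. Then $\RHom(E,F)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathscr N$ be the kernel of $Rg_*$ on the quasi-coherent derived category of $\wt S$. It contains the $N_B$, and its objects are supported on the union of the curves in $\mathscr B$. The fibres of $g$ have dimension at most one, so a complex lies in $\mathscr N$ exactly when its cohomology sheaves do \cite[3.1]{Br02}.

Choose $E'$ as in lemma \ref{toS}. Since $Rg_*\OO_{\wt S}=\OO_S$, we have $Rg_*Lg^*E'\cong E'\cong Rg_*g^!E'$. Adjunction gives a triangle
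\[P\to Lg^*E'\to g^!E'\]
with $P\in\mathscr N$. Here $Lg^*E'$ is bounded above, $g^!E'$ is bounded below, and all three terms have coherent cohomology. Define $\wt E=\cone(\tau^{\leqslant0}P\to Lg^*E')$, and put $P_E^-=(\tau^{\leqslant0}P)[1]$ and $P_E^+=\tau^{\geqslant1}P$. The octahedral axiom gives triangles
\[Lg^*E'\to\wt E\to P_E^-,\qquad P_E^+\to\wt E\to g^!E'.\]
The objects $P_E^\pm$ lie in $\mathscr N$, with $P_E^-$ in degrees $\leqslant-1$ and $P_E^+$ in degrees $\geqslant1$. The two triangles show that $\wt E$ is bounded and coherent, that it is supported on $\wt C$, and that $Rg_*\wt E\cong E'$.

For $N\in\mathscr N$ we have $\RHom(Lg^*E',N)=0=\RHom(N,g^!E')$. Therefore
\begin{equation}\label{eqN}
\RHom(\wt E,N)=\RHom(P_E^-,N),\qquad \RHom(N,\wt E)=\RHom(N,P_E^+).
\end{equation}
Taking $N=N_B$ proves (1). Applying $\RHom(\wt E,-)$ to the second triangle for $F$, we get a triangle
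\begin{equation}\label{eqT}
\RHom(P_E^-,P_F^+)\to\RHom(\wt E,\wt F)\to\RHom_S(E',F').
\end{equation}
Its first term lies in degrees $\geqslant2$. Together with lemma \ref{toS}(2), this proves (2).

For (3) we use that each coherent sheaf in $\mathscr N$ is an iterated extension of the sheaves $N_B$. This follows from the list of simple perverse sheaves in \cite[3.5.7]{VdB}. The complex $P_E^-$ splits into a summand supported on $\mathscr B_1$ and a summand supported on $\mathscr B_2$. If the second were non-zero, its top cohomology sheaf would surject onto some $N_B$ with $B\in\mathscr B_2$. By \eqref{eqN} this contradicts the hypothesis on $\wt E$. So $P_E^-$ is supported on $\mathscr B_1$. In the same way, using the bottom cohomology sheaf, $P_F^+$ is supported on $\mathscr B_2$. Hence the first two terms of \eqref{eqT} vanish, and lemma \ref{toS}(2) gives (3).
\end{proof}

\section{Stability conditions along a flopping curve}

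Let $y$ be a Du Val point, and let $(Z,\Sl)$ be any discrete pre-stability condition on $\DD_y$. We also write $Z$ for its composite with $\wt K\to K_0(\DD_y)$.

\begin{lem}\label{gap}
There is a real number $\theta$ such that the heart $\Ht=\Sl(\theta,\theta+1]$ has finite length.
\end{lem}

\begin{proof}
Let $E$ be stable. By proposition \ref{lift}(2), $\wt E$ is a brick. By duality,
\[\chi(\wt E,\wt E)=2-\dim\Hom^1(\wt E,\wt E)\leqslant2.\]
So the class of $\wt E$ lies in one of finitely many cosets of $\ZZ p$, and $Z(E)$ lies in one of finitely many arithmetic progressions with common difference $Z(p)$. The directions of the non-zero terms of these progressions have at most two accumulation points in the circle. Hence there are $\theta$ and $\epsilon>0$ such that no stable object, and so no non-zero semistable object, has phase within $\epsilon$ of $\theta$ or of $\theta+1$.

Every HN factor of an object of $\Ht$ then has phase in $[\theta+\epsilon,\theta+1-\epsilon]$, and central charge of absolute value at least $1$. So the additive function $\operatorname{Im}(e^{-i\pi\theta}Z)$ is at least $\sin(\pi\epsilon)$ on every non-zero object of $\Ht$. This bounds the length of each object.
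\end{proof}

\begin{lem}\label{connected}
The category $\DD_y$ is not an orthogonal direct sum of two non-zero triangulated subcategories.
\end{lem}

\begin{proof}
The sheaf $\OO_C$ is indecomposable, so it lies in one summand. Each $\OO_x$ with $x\in C$ is indecomposable and receives a non-zero map from $\OO_C$, so it lies in the same summand. An object of the other summand is orthogonal to every $\OO_x$, and is therefore zero.
\end{proof}

\begin{thm}\label{mass}
We have $Z(\kappa_j)\neq0$ for every component $C_j$ of $C$.
\end{thm}

\begin{proof}
Take $\Ht$ as in lemma \ref{gap}. The classes of its simple objects form a basis of $K_0(\Ht)=K_0(\DD_y)$, so there are $r+1$ of them, say $E_0,\dots,E_r$. They are bricks, and they generate $\DD_y$ as a triangulated category. The classes of the objects in
\[\mathscr S=\{\wt E_0,\dots,\wt E_r\}\cup\{N_B\}_{B\in\mathscr B}\]
form a basis of $\wt K$.

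Let $G,H$ be distinct members of $\mathscr S$. By proposition \ref{lift}, $\Hom^k(G,H)$ and $\Hom^k(H,G)$ vanish for $k\leqslant0$. By duality only $\Hom^1$ can be non-zero. Thus
\begin{equation}\label{eqS}
\chi(G,H)\leqslant0,\quad\text{with equality only if }\RHom(G,H)=0=\RHom(H,G).
\end{equation}

Towards a contradiction, suppose that $Z(\kappa_j)=0$. Let $\beta\in\wt K$ be the class of $\OO(-1)$ on the strict transform of $C_j$. It maps to $\kappa_j$, and $\chi(\beta,\beta)=2$. Write $\beta=\beta^+-\beta^-$, where $\beta^+$ and $\beta^-$ are non-negative combinations of disjoint subsets of $\mathscr S$.

Since $\kappa_j\neq0$, some $\wt E_l$ occurs in $\beta$. Now $Z$ vanishes on the $N_B$, and it is non-zero on every non-zero object of $\Ht$. As $Z(\beta)=0$, each of $\beta^+$ and $\beta^-$ must involve some $\wt E_l$. In the equation
\[2=\chi(\beta^+,\beta^+)+\chi(\beta^-,\beta^-)-2\chi(\beta^+,\beta^-),\]
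all three terms on the right are even and non-negative. So one of $\beta^+$ and $\beta^-$ is isotropic, and hence lies in the radical of $\chi$. Call it $\gamma$. Let $\mathscr S_1\subset\mathscr S$ consist of the objects that occur in $\gamma$, and let $\mathscr S_2$ be its complement. Both sets contain some $\wt E_l$.

For $H\in\mathscr S_2$, the number $\chi(\gamma,H)=0$ is a positive combination of the numbers $\chi(G,H)$ with $G\in\mathscr S_1$. By \eqref{eqS} these all vanish, and $\mathscr S_1$ and $\mathscr S_2$ are orthogonal in both directions. In particular, if $N_B\in\mathscr S_1$ and $N_{B'}\in\mathscr S_2$ then $B\cdot B'=0$, so $B$ and $B'$ are disjoint. We may therefore apply proposition \ref{lift}(3), in both orders. It gives
\[\RHom(E_l,E_m)=0=\RHom(E_m,E_l)\quad\text{whenever }\wt E_l\in\mathscr S_1\text{ and }\wt E_m\in\mathscr S_2.\]
Since the $E_l$ generate $\DD_y$, this contradicts lemma \ref{connected}.
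\end{proof}

\section{Stability conditions on the category of perfect complexes}

We can now state the obstruction, and deduce the theorems of the introduction from it.

\begin{thm}\label{obstruction}
Let $\pi:X\to Y$ be a morphism to a scheme that is finite over an abelian variety. Let $C_j$ be a component of the fibre over a Du Val point.
\begin{enumerate}
\item If $C_j$ is numerically trivial, then $\Perf(X)$ has no numerical stability condition.
\item If a positive multiple of $C_j$ is algebraically equivalent to zero, then $\Perf(X)$ has no stability condition with respect to any lattice of finite rank.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that there is a stability condition with respect to $v$. Then there is a discrete one. By proposition \ref{restrict} and theorem \ref{mass} it has $Z(\kappa_j)\neq0$, and so $v(\kappa_j)\neq0$.

In case (1), Riemann--Roch on the normalization of $C_j$ gives
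\[\chi(G,\kappa_j)=-\det(G)\cdot C_j=0\]
for every $G\in\Perf(X)$. So $v$ is not numerical. In case (2), lemma \ref{algeq} gives $v(\kappa_j)=0$ for every $v$, a contradiction.
\end{proof}

For theorem \ref{main2} we recall the following results on the small resolutions of a projective Gorenstein terminal threefold $Y$ that has at least one.

\begin{enumerate}
\item[(F1)] There are finitely many of them, and any two are joined by a sequence of flops over $Y$. Each has Picard group $\Cl(Y)$. Every class in $\Cl(Y)$ is nef over $Y$ on at least one of them. See \cite[\S8]{Re} and \cite{Ko}. Apart from the identification of the Picard group, which holds because the resolution is small, these are analytic local statements at the singular points. The analytic modifications are algebraic spaces by \cite{Ar}.
\item[(F2)] If $X\to W\leftarrow X^+$ is such a flop, then $\Perf(X)\simeq\Perf(X^+)$. This is Bridgeland's theorem \cite{Br02}; see also \cite{VdB}. It applies to algebraic spaces because the equivalence is given by the structure sheaf of $X\times_WX^+$ \cite{Ch}. That this kernel gives an equivalence can be checked \'etale locally on $W$, where both contractions are projective.
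\end{enumerate}

\begin{proof}[Proof of theorem \ref{main2}]
Being finite over an abelian variety, $Y$ is projective.

$(1)\Rightarrow(2)$: By (F1) and (F2), every small resolution of $Y$ has a numerical stability condition. Apply example \ref{reid} and theorem \ref{obstruction}(1).

$(2)\Rightarrow(3)$: Each exceptional curve on each small resolution defines a homomorphism $\Cl(Y)\to\ZZ$. There are finitely many of these, and by hypothesis none is zero. So there is a class $L$ on which none of them vanishes. Choose a small resolution $X'$ on which $L$ is nef over $Y$. Then $L$ has positive degree on every exceptional curve of $X'$. The fibres of $X'\to Y$ have dimension at most one, so $L$ is ample over $Y$, and $X'$ is projective.

$(3)\Rightarrow(4)$: This follows from (F1) and (F2).

$(4)\Rightarrow(1)$: This follows from theorem \ref{li}, since an equivalence preserves the Euler form.
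\end{proof}

It remains to construct a threefold with an exceptional curve that is torsion modulo algebraic equivalence. As in Hironaka's examples, the relation comes from two specializations of a family of curves.

\begin{example}\label{example}
Let $T$ be an abelian surface and $N$ a very ample line bundle on $T$. Choose general sections $f_1,f_2\in H^0(N)$ and $h\in H^0(N^2)$. The curves $\Delta_j=\{f_j=0\}$ are smooth, connected and transverse. The curve $\{h=0\}$ meets each of them transversally, and avoids $\Delta_1\cap\Delta_2$.

Let $(\Theta,o)$ be an elliptic curve. Let $e$ be a non-zero section of $\OO_\Theta(o)$, and let $\wp$ be a section of $\OO_\Theta(2o)$ that does not vanish at $o$. Define $Y$ to be the double cover
\[w^2=he^2-f_1f_2\wp\]
of the abelian threefold $T\times\Theta$, inside the total space of $N\boxtimes\OO_\Theta(o)$.

Away from $T\times\{o\}$ the branch divisor is smooth, by Bertini's theorem for the general section $h$. Near $o$, choose an analytic frame in which $\wp=1$. Then $e$ becomes a local coordinate $z$, and the equation reads $w^2=hz^2-f_1f_2$. So $Y$ is singular exactly over $(\Delta_1\cap\Delta_2)\times\{o\}$, which is a non-empty finite set. Near such a point put $\xi=\sqrt h\,z-w$ and $\eta=\sqrt h\,z+w$. The equation becomes
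\[\xi\eta=f_1f_2,\]
which is a node. Choosing one of the two small resolutions at each node gives a smooth proper algebraic space $X$ \cite{Ar}.
\end{example}

\begin{prop}\label{torsion}
Let $C$ be an exceptional curve of the small resolution $X\to Y$ in example \ref{example}. Then $2C$ is algebraically equivalent to zero.
\end{prop}

\begin{proof}
Write $\sim$ for algebraic equivalence on $X$. The map $X\to T$ is flat away from $\Delta_1\cap\Delta_2$, so its fibres there all have the same class $\Phi$.

Over a general point of $\Delta_j$ the fibre is the union of the two curves $w=\pm\sqrt h\,e$. These curves form a single family, parametrized by the double cover $\{s^2=h\}$ of $\Delta_j$. This cover is irreducible, because $h$ has a simple zero on $\Delta_j$. So the two curves are algebraically equivalent. If $a_j$ denotes either of them, then
\[2a_1\sim\Phi\sim2a_2.\]

Let $C$ lie over the point $\tau\in\Delta_1\cap\Delta_2$. Near $\tau$, let $a_j$ be the component $\{\eta=0\}$ of the fibre over a point of $\Delta_j$. Let $a\subset X$ be the strict transform of the component $\{\eta=0\}$ of the fibre over $\tau$. After exchanging $f_1$ and $f_2$ if necessary, a neighbourhood of $C$ is covered by two charts
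\begin{align*}
U_0:&\quad \xi_0\eta_0=f_1,\qquad \xi=\xi_0,\quad\ \ \,\eta=\eta_0f_2,\\
U_1:&\quad \xi_1\eta_1=f_2,\qquad \xi=\xi_1f_1,\quad\eta=\eta_1,
\end{align*}
glued by $\xi_1\eta_0=1$. In the fibre over $\tau$, the $\xi_0$-axis is $a$, while the $\eta_0$-axis and the $\xi_1$-axis together form $C$.

The curves $a_1$ sweep out the surface $\{\eta_0=0\}$ in $U_0$, whose closure does not meet $U_1$ over $\tau$. So they specialize to $a$. The curves $a_2$ sweep out $\{f_2=0\}$ in $U_0$ and $\{\eta_1=0\}$ in $U_1$. Setting $f_1=0$ in these surfaces, we see that they specialize to $a+C$. Hence $C\sim a_2-a_1$, and $2C\sim0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main1}]
Let $X\to Y$ be as in example \ref{example}, and let $A'$ be an abelian variety of dimension $n-3$. Then $Y\times A'$ is finite over $T\times\Theta\times A'$. By example \ref{reid} and proposition \ref{torsion}, theorem \ref{obstruction}(2) applies to $X\times A'\to Y\times A'$.
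\end{proof}

The threefold $X$ of example \ref{example} is minimal and of general type, since $K_Y$ is ample. Its category of perfect complexes has the standard bounded t-structure, whose heart is Noetherian. Blowing up the exceptional curves gives the blow-up of $Y$ at its nodes, which is smooth and projective. So the existence of stability conditions can be lost by contracting a disjoint union of ruled surfaces onto smooth curves.

\appendix

\section{Algebraic equivalence}

Let $v:K_0(X)\to\Lambda$ be any homomorphism to a lattice of finite rank.

\begin{lem}\label{family}
Let $\Gamma$ be a smooth, connected, projective curve and let $\mathscr E\in\Perf(X\times\Gamma)$. Then $v(\mathscr E_s)$ does not depend on $s\in\Gamma$.
\end{lem}

\begin{proof}
The kernel $\mathscr E$ defines a homomorphism $K_0(\Gamma)\to K_0(X)$ sending $[\OO_s]$ to $[\mathscr E_s]$. The differences $[\OO_s]-[\OO_{s'}]$ lie in the subgroup $\Pic^0(\Gamma)$ of $K_0(\Gamma)$. This subgroup is divisible, so its image in $\Lambda$ is zero.
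\end{proof}

\begin{lem}\label{algeq}
Let $\kappa\in K_0(X)$ be an integer combination of classes of sheaves of dimension at most one. Suppose that $\kappa$ has Euler characteristic zero, and that a positive multiple of its underlying $1$-cycle is algebraically equivalent to zero. Then $v(\kappa)=0$.
\end{lem}

\begin{proof}
Any two closed points of $X$ are joined by a chain of curves. By lemma \ref{family}, their structure sheaves have the same image $v_0\in\Lambda$. Define a homomorphism $u$ from $1$-cycles to $\Lambda$ by setting
\[u(D)=v(\OO_D)-\chi(\OO_D)v_0\]
for each integral curve $D$. Let $\mathscr G$ be a sheaf of dimension at most one, with cycle $\gamma$. Its class differs from the corresponding combination of the classes $[\OO_D]$ by a combination of classes of points. Hence
\[v(\mathscr G)=u(\gamma)+\chi(\mathscr G)v_0.\]

Algebraic equivalence is generated by differences of fibres of integral surfaces $W\subset X\times\Gamma$ that dominate a smooth, connected, projective curve $\Gamma$. Such a surface is flat over $\Gamma$. So $\chi(\OO_{W_s})$ is constant, and by lemma \ref{family} so is $v(\OO_{W_s})$. Therefore $u$ vanishes on cycles algebraically equivalent to zero. It follows that a positive multiple of $v(\kappa)$ is zero, and $\Lambda$ is torsion free.
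\end{proof}

\end{document}
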